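\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{quest}{Open Questions}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sW}{{}^{*}W}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ill-posedness of dynamical Chern--Simons gravity]{Ricci evolution equations, twisting tidal fields, and ill-posedness of dynamical Chern--Simons gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cauchy problem for dynamical Chern--Simons gravity is ill posed for every non-zero coupling constant. Near any solution satisfying an explicit open condition on its Weyl tensor and scalar field, generic solutions of the constraints on a non-characteristic spacelike hypersurface have no local development, even if a fixed finite loss of derivatives is allowed. For arbitrary foliations, including the level sets of the scalar field, we show that arbitrarily small sources produce arbitrarily large derivatives of the scalar field. The proof treats the Ricci tensor as an independent unknown. It exhibits waves of frequency $\lambda$ that grow at a rate proportional to $\lambda^{1/3}$ along null geodesics on which the tidal tensor rotates. We also give exact solutions with arbitrarily small curvature to which the results apply.
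\end{abstract}

\maketitle

\section{Background and main results}

Chern--Simons gravity couples a scalar field $\theta$ to the Pontryagin density of an oriented Lorentzian four-manifold $(M,g)$. It was introduced in \cite{JP}. The version with a dynamical scalar field, surveyed in \cite{AY}, is one of the standard alternatives against which general relativity is tested. Its action is
\[
\int \Big(\tfrac12 R-\tfrac12|d\theta|^2-V(\theta)+\tfrac{\alpha}{8}\,\theta P\Big)\,\mathrm{dvol},\qquad P=\sW_{abcd}W^{abcd},
\]
where $W$ is the Weyl tensor, $\sW$ its dual, $V$ a smooth function and $\alpha\neq0$ a constant. With $v=\nabla\theta$ and $H=\nabla^2\theta$, the field equations are
\begin{equation}\label{field}
\begin{aligned}
E&:=\Ric-\tfrac12Rg+\alpha C-d\theta\otimes d\theta+\big(\tfrac12|d\theta|^2+V\big)g=0,\\
F&:=\Box\theta-V'(\theta)+\tfrac{\alpha}{8}P=0,
\end{aligned}
\end{equation}
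where
\begin{equation}\label{Cten}
C_{ab}=v^c\epsilon_{c(a}{}^{ef}\nabla_{|e}R_{f|b)}+H^{cd}\,\sW_{acbd}.
\end{equation}

Delsate, Hilditch and Witek \cite{DHW} asked whether these equations have a well-posed Cauchy problem. They showed that the $3+1$ evolution system generically closes but falls outside the usual definitions of hyperbolicity, and they identified terms that may cause ill-posedness. Numerical work therefore uses perturbative or regularised substitutes for \eqref{field}, see \cite{OSSH,ACFKY}. To our knowledge the question itself has remained open. The theory has a ghost at high frequency \cite{DFK} and additional degrees of freedom \cite{CNCL}, and related purely metric theories are only weakly hyperbolic \cite{TAB}. None of these properties implies ill-posedness: quadratic gravity has all three and is well posed in adapted norms \cite{No,FHK}. Moreover, the additional modes disappear when the theory is restricted to the gauge in which $\theta$ is the time function \cite{CNCL}. The analysis by geometric optics in \cite{GPY} found stability on Minkowski and Schwarzschild spacetime, and the recent one in \cite{Ko} treats general backgrounds only at frequencies below the ghost scale.

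We will show that the answer is negative. For a vector $\xi$ we set
\begin{gather*}
\Psi(\xi)_{ab}=\sW_{acbd}\xi^c\xi^d,\qquad b(\xi)=\Psi(\xi)(v,v),\\
\Delta(\xi)=(v\cdot\xi)^2-|v|^2|\xi|^2,\qquad D(\xi)=\Delta(\xi)^2-\tfrac32\alpha^2b(\xi)^2 .
\end{gather*}
A spacelike hypersurface $\Sigma$ with normal $\nu$ is \emph{non-characteristic} if $\Delta(\nu)\neq0$ and $D(\nu)\neq0$. When $\alpha\sW$ is small, this only says that $v$ is not normal to $\Sigma$. For a null vector $\ell$ we define the \emph{twist}
\[
\tau(\ell)=W^a{}_c{}^b{}_d\,(\nabla_e\sW)_{afbg}\,\ell^c\ell^d\ell^e\ell^f\ell^g .
\]
It measures the rotation of the principal axes of the tidal tensor $W(\cdot,\ell,\cdot,\ell)$ along the null geodesic tangent to $\ell$. We call $(g,\theta)$ \emph{twisting} at $p$ if $|v|^2\ne0$ at $p$ and $\tau$ does not vanish on the whole null cone at $p$.

In Gaussian coordinates along $\Sigma=\{t=0\}$ we have $g=-dt^2+q$, and the \emph{initial data} are
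\[
\dd=\big(\partial_t^jq,\ \partial_t^j\theta\big)_{j=0,1,2}\big|_{t=0}.
\]
They are \emph{admissible} if they satisfy the seven constraints
\begin{equation}\label{cons}
\tr E=0,\qquad E(v,v)=0,\qquad F=0,\qquad E(\partial_t,\cdot)=0\qquad\text{on }\Sigma,
\end{equation}
which involve only $\dd$. There are no further constraints on a non-characteristic hypersurface: by Proposition \ref{formal}, smooth admissible data have a formal solution, and this converges if the data and $V$ are analytic. A \emph{$C^k$ development} near $p$ is a $C^k$ solution of \eqref{field} on a one-sided neighbourhood of $p$ that induces the given data. Our main result is:

\begin{mthm}\label{main}
Let $u_0=(g,\theta)$ be a smooth solution of \eqref{field} that is twisting at $p$. Let $\Sigma\ni p$ be a spacelike hypersurface that is non-characteristic at $p$, and let $\dd_0$ be the induced data. Then there are a closed ball $B\subset\Sigma$ around $p$ and $\delta>0$ with the following properties. Let $\D$ be the set of smooth admissible data on $B$ with $\|\dd-\dd_0\|_{C^6}<\delta$, and let $\D^m$ be its closure in $C^m(B)$.
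\begin{enumerate}
\item If $k\le m\le\frac43k-21$, then the data in $\D^m$ that have a $C^k$ development near $p$, on either side of $\Sigma$, form a meagre subset of $\D^m$.
\item There are no $m$, no constant $c$ and no one-sided neighbourhood $\Omega$ of $p$ such that all $\dd\in\D$ close to $\dd_0$ in $C^m$ have a development $u$ on $\Omega$ that satisfies, in Gaussian coordinates,
$\|u-u_0\|_{C^3(\Omega)}\le c\,\|\dd-\dd_0\|_{C^m}$.
\end{enumerate}
\end{mthm}

Part (1) applies to $m=k+j$ whenever $k\geq 3j+63$. Hence existence fails with every fixed loss $j$ of derivatives. The statement does not depend on a gauge or on a reformulation of the equations.

The level sets of $\theta$ are characteristic, and one might hope that they form a preferred foliation for which the evolution is stable. The next result applies to \emph{every} spacelike foliation. As in the linear theory of Lax and Mizohata \cite{Lax,Mi}, it is formulated for the equations with a source.

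\begin{mthm}\label{source}
Let $u=(g,\theta)$ be a smooth solution that is twisting at $p$, let $\Omega$ be a neighbourhood of $p$, and let $t$ be a function with timelike gradient and $t(p)=0$. Let $k\ge4$ and $m\le 2k-8$. Then there are smooth pairs $u_\mu=(g_\mu,\theta_\mu)$ on $\Omega\cap\{t\le0\}$, equal to $u$ outside a fixed compact set, such that as $\mu\to\infty$
\[
u_\mu\to u\ \text{ in }C^{k-1},\qquad (E,F)(u_\mu)\to0\ \text{ in }C^m,\qquad
\big|\nabla^k\theta_\mu(n,\dots,n)\big|(p)\to\infty .
\]
Here $\nabla$ and the unit normal $n$ of the foliation are those of $g_\mu$.
\end{mthm}

Both theorems are caused by the following instability of the linearised equations.

\begin{mthm}\label{modes}
Let $(g,\theta)$ be a smooth solution that is twisting at $p$, and let $\Sigma\ni p$ be spacelike. Near $p$ there are a function $f$ with null gradient $\ell$, complex functions $\sigma_\pm$ that vanish on $\Sigma$, and formal solutions
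\[
U_\pm=e^{i\mu^3f+\mu\sigma_\pm}\sum_{j\ge0}\mu^{-j}a^\pm_j
\]
of the linearised equations, such that the scalar field component of $a_0^\pm$ is non-zero at $p$ and
\[
\re\,\ell(\sigma_\pm)=\pm\frac{\sqrt3}{2}\left|\frac{\alpha\,\ell(\theta)^3\,\tau(\ell)}{4D(\ell)}\right|^{1/3}\ne0 .
\]
\end{mthm}

The third derivatives in \eqref{field} enter only through $\nabla\Ric$. This allows us to use the idea by which Leistner and Lischewski \cite{LL} solved the Cauchy problem for parallel null vector fields: take the Ricci tensor as an independent unknown, and differentiate until a first order equation for it closes the system. A similar device was used for quadratic gravity in \cite{No}. The closure of the evolution system for \eqref{field}, with the factor $D$, was found in $3+1$ form in \cite{DHW}. We use the equation for the Ricci tensor in two ways. It determines the Taylor series of a solution from the data, and it gives the exact transport operator for the two polarisations of a gravitational wave. The two circular polarisations have opposite effects on the scalar field, which cancel to leading order. What remains is the twist. Expansions in fractional powers of the frequency at multiple characteristics go back to \cite{IP}. Testing a non-linear solution against a decaying wave is in the spirit of \cite{Me}.

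Finally, we show that the twisting condition is generic and that it occurs in weak fields.

\begin{mthm}\label{examples}
\begin{enumerate}
\item Let $\Psi_{ABCD}\ne0$ be the Weyl spinor at $p$. Then $\tau$ vanishes on the null cone at $p$ if and only if $\nabla_{A'(A}\Psi_{BCDE)}=X_{A'(A}\Psi_{BCDE)}$ for a real covector $X$. This is a condition of real codimension $20$ on $\nabla W$.
\item Let $V=0$, $0<a<1$ and $a\ne\frac12$. For both signs and every $\alpha$,
\[
g=\pm\big(dr^2-r^{2a}dx^2\big)+r^{2-2a}dy^2+dz^2,\qquad\theta=\sqrt{2a(1-a)}\,\log r
\]
solves \eqref{field} and is twisting everywhere. Every spacelike hypersurface to which $v$ is not normal is non-characteristic.
\end{enumerate}
\end{mthm}

The curvature of these solutions tends to zero as $r\to\infty$. Our results concern the exact equations \eqref{field} at unbounded frequencies, and they do not affect the use of the theory as an effective one.

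In Section \ref{prel} we compute the symbols of the linearised equations. The proof of Theorem \ref{main} then has three steps:
\begin{enumerate}
\item In Section \ref{sec3} we close the system for the Ricci tensor and solve the constraints.
\item In Section \ref{sec4} we construct the waves $U_\pm$, which proves Theorem \ref{modes}.
\item In Section \ref{sec5} we perturb the data by $U_+$ and test a hypothetical development against $U_-$.
\end{enumerate}
Theorems \ref{source} and \ref{examples} are proved in Section \ref{sec6}.

\section{Preliminaries}\label{prel}

The signature is $(-+++)$, and $[\nabla_c,\nabla_d]X^a=R^a{}_{bcd}X^b$. Duals are taken on the first pair of indices. We identify vectors and covectors, denote full contraction by a dot, and write $X\odot Y=X\otimes Y+Y\otimes X$. A tensor field is \emph{flat} if it vanishes to infinite order along $\Sigma$. In this section $u=(g,\theta)$ is any smooth pair, not necessarily a solution.

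\subsection{The linearised equations}
The variational derivative of the action is $\E(u)=(-\frac12E^{ab},F)\,\mathrm{dvol}$. Its linearisation $L$ at $u$ is therefore formally self-adjoint. Diffeomorphism invariance gives
\begin{equation}\label{noether}
\nabla^aE_{ab}+Fv_b=0,\qquad L(\Lie_Xu)=\Lie_X\E(u).
\end{equation}
Since $P\,\mathrm{dvol}$ is conformally invariant, $C$ is trace-free and conformally covariant. Moreover, the first term in \eqref{Cten} vanishes on $(v,v)$. Thus $\tr E$, $E(v,v)$ and $F$ are of second order. In the second term of \eqref{Cten} one may replace $\sW$ by the dual of the Riemann tensor, because the Ricci part drops out on symmetrising in $ab$ and in $cd$.

For a variation $(h,\chi)$ of $(g,\theta)$, let $Z$ be the variation of the Ricci tensor. Modulo operators of order zero in $h$,
\begin{equation}\label{Zeq}
Z_{ab}\equiv\nabla_{(a}\nabla^ch_{b)c}-\tfrac12\Box h_{ab}-\tfrac12\nabla_a\nabla_b\tr h .
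\end{equation}
Modulo operators of order at most one in $(h,\chi)$, we have $L\equiv(-\frac12\delta E,\delta F)$ with
\begin{equation}\label{lin}
\begin{aligned}
\delta E_{ab}&\equiv Z_{ab}-\tfrac12(\tr Z)g_{ab}+\alpha\, v^c\epsilon_{c(a}{}^{ef}\nabla_{|e}Z_{f|b)}\\
&\qquad+\alpha H^{cd}\,\delta(\sW)_{acbd}+\alpha\,\sW_{acbd}\nabla^c\nabla^d\chi,\\
\delta F&\equiv\Box\chi+\tfrac\alpha4\,\sW^{abcd}\,\delta R_{abcd}.
\end{aligned}
\end{equation}

We define $Q$ by $\E(u+\Upsilon)=\E(u)+L\Upsilon+Q(\Upsilon)$. It is a smooth function of the $3$-jet of $\Upsilon$ that vanishes to second order. Suppose that $\Upsilon$ is bounded in $C^3$ and that the metrics between $u$ and $u+\Upsilon$ are uniformly non-degenerate. Then the Moser estimates \cite[Chapter 13]{Ta} give
\begin{equation}\label{moser}
\|Q(\Upsilon)\|_{C^j}\le c_j\|\Upsilon\|_{C^3}\|\Upsilon\|_{C^{j+3}} .
\end{equation}
The same holds on each slice $t=\mathrm{const}$, with tangential derivatives on the left and all derivatives on the right.

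If one of $U$, $U'$ has compact support, we set
\begin{equation}\label{green}
\omega(U,U')=\int_{t\ge0}\big(U\cdot LU'-LU\cdot U'\big)=\big\langle[L,1_{t\geq0}]\,U,\,U'\big\rangle .
\end{equation}
By self-adjointness this is an integral over $\Sigma$. Its integrand is bilinear and contains at most two derivatives in total.

\subsection{Symbols}
We form symbols by replacing $\nabla$ by $\xi$. The symbols of the Riemann and Ricci tensors are
\begin{align*}
\delta R_{abcd}&=\tfrac12\big(\xi_b\xi_ch_{ad}+\xi_a\xi_dh_{bc}-\xi_a\xi_ch_{bd}-\xi_b\xi_dh_{ac}\big),\\
Z(\xi)h&=\tfrac12\big(\xi\odot h\xi-|\xi|^2h-(\tr h)\,\xi\otimes\xi\big).
\end{align*}
Both vanish for $h=\xi\odot X$. The skew endomorphism $A_a{}^f=v^c\epsilon_{ca}{}^{ef}\xi_e$ annihilates $v$ and $\xi$. The third order symbol of $\delta E$ is $\alpha K(\xi)$, where
\[
K(\xi)h=\tfrac12\,[A,Z(\xi)h].
\]
Since $(Z(\xi)h)\xi$ is a multiple of $\xi$, we have for all $\xi$
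\begin{equation}\label{Kid}
K(\xi)g=0,\qquad K(\xi)(v\otimes v)=0,\qquad (K(\xi)h)\,\xi=0 .
\end{equation}

Now let $\Delta(\xi)>0$. Then $S=\{v,\xi\}^\perp$ is a spacelike plane. On it $A=\sqrt{\Delta(\xi)}\,J$, where $J$ is a rotation by a right angle. The space
\[
\Pi(\xi)=\rr g\oplus\rr\,v\otimes v\oplus(v\odot S)\oplus\Sym^2_0S
\]
is a complement of $\xi\odot TM$ in the symmetric tensors. We write its elements as
\[
h=2\phi g+\psi\,v\otimes v+v\odot w+\gamma .
\]
Applying $L$ to such $(h,\chi)$ and pairing with fields of the same form gives a $7\times7$ matrix of operators. Its rows and columns are labelled by $\phi,\psi,\chi,w,\gamma$.

\begin{Lemma}\label{symbols}
\begin{enumerate}
\item The rows and columns $\phi,\psi,\chi$ have order at most two. Their common block has the symbol
\[
\Lambda(\xi)=\begin{pmatrix}-6|\xi|^2&\Delta(\xi)&0\\ \Delta(\xi)&0&-\frac\alpha2b(\xi)\\0&-\frac\alpha2b(\xi)&|\xi|^2\end{pmatrix},\qquad\det\Lambda(\xi)=-|\xi|^2D(\xi).
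\]
\item At $\xi$, the entries coupling $\gamma$ to $\phi$ have symbol zero. Those coupling $\gamma$ to $\chi$ have symbol $-\frac\alpha2\Psi(\xi)\cdot\gamma$.
\item At $\xi$, the third order symbol is block diagonal in $(w,\gamma)$. It is invertible on $w$ and equals $\frac\alpha4|\xi|^2A$ on $\gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The statement about the orders follows from \eqref{Kid} and self-adjointness. By \eqref{lin}, the row $\phi$ has the symbol
\[
\tr Z(\xi)h=h(\xi,\xi)-|\xi|^2\tr h,
\]
and the row $\chi$ has the symbol $|\xi|^2\chi-\frac\alpha2\Psi(\xi)\cdot h$. By symmetry, this gives (2) and all entries of $\Lambda$ except the central one.

For $h=v\otimes v$ we have $\tr Z=\Delta$ and $Z(v,v)=\frac12|v|^2\Delta$. So the Einstein part of $\delta E(v,v)$ vanishes. Moreover, $\delta R=-\frac12(\xi\wedge v)\otimes(\xi\wedge v)$, and the dual of $\xi\wedge v$ annihilates $v$. So the term containing $H$ vanishes as well, and the central entry is zero.

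For (3), let $\zeta=(v\cdot\xi)\xi-|\xi|^2v$. Then $\zeta\perp S$, $\zeta\cdot v=\Delta$ and $Z(\xi)(v\odot w)=\frac12\zeta\odot w$. Hence
\[
K(\xi)(v\odot w)=\tfrac14\,\zeta\odot Aw,\qquad K(\xi)\gamma=-\tfrac12|\xi|^2A\gamma .
\]
Pairing the first expression with $v\odot w'$ gives $\frac12\Delta\,w'\cdot Aw$, which is non-degenerate. The mixed pairings vanish.
\end{proof}

\section{Proof of Theorem \ref{main}: the closed system and the constraints}\label{sec3}

We work in Gaussian coordinates, with $\nu=dt$. Here $\Delta(\nu)$ is the squared length of the tangential part of $v$.

\subsection{Closing the system}
The tangential part of the Ricci tensor equals $\frac12\partial_t^2q$ up to terms with at most one $t$-derivative. Prescribing $\partial_t^2q$ therefore amounts to prescribing this part as an independent unknown. The equation $E=0$ is of first order in this unknown, but $K(\nu)$ has only rank four. The missing equations are obtained by differentiation. Note also that $E(\partial_t,\cdot)$ does not contain $\partial_t^3q$, by \eqref{Kid}. So \eqref{cons} is indeed a condition on $\dd$.

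\begin{Proposition}\label{formal}
Near non-characteristic data, every $C^3$ solution of \eqref{field} satisfies a system
\begin{equation}\label{CK}
\partial_t^3(q,\theta)=\mathcal F\Big(\big(\partial_t^i\partial_x^\beta(q,\theta)\big)_{i\le2,\ i+|\beta|\le3}\Big)
\end{equation}
with smooth $\mathcal F$. For smooth admissible non-characteristic data there is a smooth pair $u$ with these data for which $\E(u)$ is flat. If $V$ and the data are analytic, then $u$ can be chosen to be an analytic solution.
\end{Proposition}

\begin{proof}
We impose the three equations
\[
\partial_t\tr E=0,\qquad\partial_t\big(E(v,v)\big)=0,\qquad\partial_tF=0,
\]
and the four equations stating that $E$ is orthogonal to $v\odot S$ and $\Sym_0^2S$, where $S=\{v,\nu\}^\perp$. These seven equations are quasilinear of third order.

Their symbols at $\nu$ vanish on $\nu\odot TM$. Both $\Pi(\nu)$ and the tangential tensors are complements of this space. Hence the coefficient of $\partial_t^3(q,\theta)$ is equivalent to the matrix in Lemma \ref{symbols}. That matrix is block triangular, with diagonal blocks $\Lambda(\nu)$ and the two blocks in part (3) of the lemma. All three are invertible, and we obtain \eqref{CK}.

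System \eqref{CK} determines a formal power series in $t$. By \eqref{cons}, the quantities $\tr E$, $E(v,v)$ and $F$ vanish for this series. Thus $E$ is orthogonal to $\Pi(\nu)$, and so it is a linear function of $E(\partial_t,\cdot)$. The first identity in \eqref{noether} then expresses $\partial_tE(\partial_t,\cdot)$ linearly in terms of $E(\partial_t,\cdot)$ and its tangential derivatives. Since $E(\partial_t,\cdot)=0$ at $t=0$, all Taylor coefficients of $E$ vanish. The last two claims follow from Borel's lemma and the Cauchy--Kowalevski Theorem.
\end{proof}

By \eqref{CK}, the derivatives of order $j$ of a solution at $t=0$ are smooth functions of the derivatives of $\dd$ of order at most $j$. In particular, being twisting at $p$ and being non-characteristic are $C^3$-open conditions on the data.

\subsection{Solving the constraints}
Let $\Phi(\dd)$ denote the seven expressions in \eqref{cons}.

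\begin{Lemma}\label{solve}
If $B$ and $\delta$ are small enough, then the following holds for each $\dd\in\D$ and each $m$. For all smooth data $\dd'$ sufficiently close to $\dd$ in $C^{m+4}(B)$ there are smooth admissible data $\dd''$ with
\[
\|\dd''-\dd'\|_{C^m}\le c\,\|\Phi(\dd')\|_{C^{m+1}} ,
\]
where $c$ depends only on $\dd$ and $m$.
\end{Lemma}

\begin{proof}
Let $(g,\theta)$ be the quadratic polynomial in $t$ with data $\dd'$. Let $z=(\phi_0,\phi_1,\phi_2,\psi,\vartheta,Y)$ consist of five functions and a symmetric tensor on $B$. We put $\phi=\phi_0+t\phi_1+\frac12t^2\phi_2$ and
\[
\hat g=e^{2\phi}\big(g+\tfrac12t^2(\psi\,d\theta\otimes d\theta+Y)\big),\qquad\hat\theta=\theta+\tfrac12t^2\vartheta .
\]
Let $\Phi(\dd',z)$ be the expressions \eqref{cons} for this pair. If they vanish, then the Gaussian data $\dd''$ of $(\hat g,\hat\theta)$ are admissible.

By \eqref{Kid}, no third derivatives of $\phi$ and no first derivatives of $\psi$ occur in $\Phi(\dd',z)$. Its orders $o_j$ in the unknowns are therefore $2$ in $\phi_0$, $1$ in $\phi_1$ and $Y$, and $0$ in $\phi_2$, $\psi$ and $\vartheta$. We claim that the corresponding principal symbol at $z=0$ is surjective for each real tangential $\zeta\neq0$.

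The unknowns $(\phi_2,\psi,\vartheta)$ enter the first three constraints through the invertible matrix $\Lambda(\nu)$, up to normalisation of the rows. They do not enter the symbol of $E(\partial_t,\cdot)$. Indeed, $\delta E$ is of second order on variations $(2\phi g+\psi\,v\otimes v,\chi)$, and the linearisation of \eqref{noether} shows that its symbol at $\xi$ takes values in tensors that annihilate $\xi$.

Because $C$ is conformally covariant, $\phi$ contributes to the symbol of $\delta E$ only through $-2(\nabla^2\phi-g\,\Box\phi)$. The contribution of $Y$ is $\alpha\frac{d}{ds}K(\nu+s\zeta)Y$ at $s=0$. Differentiating the last identity in \eqref{Kid}, and using $K(\nu)Y=\frac14[A,Y]$ with $A=A(\nu)$, we find that the normal and tangential parts of $E(\partial_t,\cdot)$ have the symbols
\[
-2|\zeta|^2\phi_0\qquad\text{and}\qquad-2\phi_1\zeta+\tfrac\alpha4[A,Y]\zeta .
\]
Suppose that a tangential vector $X$ is orthogonal to all values of the second expression. Then $X\perp\zeta$, and $X\odot\zeta$ commutes with the non-zero skew endomorphism $A$ of $T\Sigma$. So $X\odot\zeta$ has a multiple eigenvalue. Its eigenvalues are $0$ and $\pm|X||\zeta|$, and hence $X=0$. This proves the claim.

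Let $T(\zeta)$ be this symbol at $p$ for the data $\dd_0$, with $\partial$ replaced by $i\zeta$. Let $\mathcal R$ be the real constant coefficient operator with symbol $\operatorname{diag}(|\zeta|^{4-2o_j})\,T(\zeta)^*$. We look for $z=\mathcal Ry$, where $y$ takes values in $\rr^7$ and vanishes to first order on $\partial B$.

The equation $\Phi(\dd',\mathcal Ry)=0$ is a determined system of order four. Its linearisation at $\dd'=\dd_0$, $y=0$ has the positive definite symbol $T\operatorname{diag}(|\zeta|^{4-2o_j})T^*$ at $p$. On a small ball it is coercive, by the inequalities of G{\aa}rding and Poincar\'e. By the Schauder theory for the Dirichlet problem for strongly elliptic systems \cite{ADN}, it is an isomorphism from $C^{4,1/2}$ with these boundary conditions onto $C^{0,1/2}$. For small $\delta$ this persists at every $\dd\in\D$. Since such $\dd$ are smooth, the linearisation is then also an isomorphism from $C^{m+4,1/2}$ onto $C^{m,1/2}$.

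The implicit function theorem gives a solution with $\|y\|_{C^{m+4,1/2}}\le c\|\Phi(\dd')\|_{C^{m+1}}$. It is smooth up to the boundary by elliptic regularity \cite{ADN}. Finally, $\dd''$ is a smooth function of the $2$-jet of $(\hat g,\hat\theta)$ along $B$, and this involves at most four derivatives of $y$.
\end{proof}

We fix $B$ and $\delta$ as in this lemma, and so small that all data in $\D$ are non-characteristic on $B$ and twisting at $p$.

\section{Proof of Theorem \ref{main}: the growing waves}\label{sec4}

In this section $u$ is a smooth pair that is twisting at $p$, and $\Sigma=\{t=0\}$ is any spacelike hypersurface through $p$. We write $\lambda=\mu^3$, where $\mu$ is a large parameter.

\subsection{The null direction}
There is a null vector $\ell$ at $p$ with
\begin{equation}\label{good}
\ell(t)>0,\qquad\rho:=\ell\cdot v\ne0,\qquad D(\ell)\ne0,\qquad\tau(\ell)\ne0 .
\end{equation}
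Indeed, $\rho$, $D$ and $\tau$ are analytic on the connected cone $\{\ell(t)>0\}$, so it suffices to check that $D\not\equiv0$. Otherwise one of the factors $\rho^2\pm\sqrt{3/2}\,\alpha b(\ell)$ of $D$ would vanish on the cone. Then
\[
v\otimes v\pm\sqrt{3/2}\,\alpha\,\Psi(v)=cg
\]
for a number $c$. Inserting $v$ gives $c=|v|^2$, and taking the trace gives $4c=|v|^2$. This contradicts $|v|^2\neq0$.

We extend $\ell$ to $\ell=\nabla f$, where $|df|^2=0$ and $f(p)=0$. Then $\nabla_\ell\ell=0$, and \eqref{good} holds near $p$. From now on $S$, $A$, $\Pi$, $\Psi$, $b$ and $D$ refer to $\xi=\ell$, and $J$ is chosen so that $A=\rho J$.

Let $\Psi_S\in\Sym_0^2S$ be the restriction of $\Psi$ to $S$. For $X\in S$, the dual of $\ell\wedge X$ is $\pm\ell\wedge JX$. So the restriction of $W(\cdot,\ell,\cdot,\ell)$ to $S$ is $\pm J\Psi_S$. The tensors $W(\cdot,\ell,\cdot,\ell)$ and $\nabla_\ell\Psi$ annihilate $\ell$, and $\Psi-\Psi_S$ is of the form $\ell\odot X$. Therefore $\tau(\ell)=\pm J\Psi_S\cdot\nabla_\ell\Psi_S$. In particular $\Psi_S\ne0$, and we can set
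\[
\Psi_0=|\Psi_S|,\qquad e_1=\Psi_S/\Psi_0,\qquad e_2=Je_1,\qquad\varpi=e_2\cdot\nabla_\ell e_1 .
\]
With this notation,
\begin{equation}\label{twist}
\Psi_0^2\,\varpi=\pm\tau(\ell)\ne0 .
\end{equation}
We write $\gamma=\gamma_1e_1+\gamma_2e_2$.

\subsection{The transport operator}
The entries $(\gamma,\gamma)$ of $L$ are needed beyond their principal part. We obtain them from the first order equation for $Z$.

\begin{Lemma}\label{transport}
There is a real function $\varkappa$ such that, for sections $\gamma,\gamma'$ of $\Sym^2_0S$,
\[
\gamma'\cdot e^{-i\lambda f}L(e^{i\lambda f}\gamma)=\tfrac\alpha2\lambda^2\,(A\gamma')\cdot(\nabla_\ell\gamma+\varkappa\gamma)+\gamma'\cdot(\lambda P_2\gamma+P_3\gamma),
\]
where $P_j$ has order at most $j$ and does not depend on $\lambda$.
\end{Lemma}

\begin{proof}
Since $\gamma\ell=0$ and $\tr\gamma=0$, equation \eqref{Zeq} gives $e^{-i\lambda f}Z=i\lambda Z_1+O(1)$ with
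\[
Z_1=\tfrac12\,\ell\odot\operatorname{div}\gamma-\nabla_\ell\gamma-\tfrac12(\Box f)\gamma .
\]
So the Einstein part of \eqref{lin} is $O(\lambda)$. The term containing $\nabla Z$ contributes to $\gamma'\cdot\delta E$ the amount
\[
\alpha(i\lambda)^2\,\gamma'\cdot AZ_1=-\alpha\lambda^2\,(A\gamma')\cdot\big(\nabla_\ell\gamma+\tfrac12(\Box f)\gamma\big)
\]
up to $O(\lambda)$. Here we used that $A\gamma'\in\Sym_0^2S$.

In an orthonormal basis $s_1,s_2$ of $S$, the symbol of the Riemann tensor at $\ell$ is $-\frac12\sum\gamma^{ij}(\ell\wedge s_i)\otimes(\ell\wedge s_j)$. Its dual is the same expression with $\pm J\gamma$ in place of $\gamma$. Hence the term containing $H$ contributes a real multiple of $\lambda^2H(\ell,\ell)\,\gamma'\cdot J\gamma$, which can be absorbed into $\varkappa$. Multiplying by $-\frac12$ proves the lemma.
\end{proof}

\subsection{The rescaled system}
Conjugating an operator of order $r$ by $e^{i\lambda f}$ gives $\sum_j\lambda^{r-j}P_j$, where $P_j$ has order at most $j$ and $P_0$ is the principal symbol at $i\ell$. This is $\mu^{3r}$ times a polynomial in $\mu^{-1}$ and $\mu^{-1}\partial$. If $P_0=0$, then it is $\mu^{3r-2}$ times such a polynomial. By Lemmas \ref{symbols} and \ref{transport}, the exponents of $\mu$ for the entries of the conjugated $7\times7$ matrix are at most
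\[
\begin{array}{c|cccccc}
&\phi&\psi&\chi&\gamma_1&\gamma_2&w\\\hline
\phi&4&6&3&4&4&6\\
\psi&6&6&6&6&6&6\\
\chi&3&6&4&6&4&6\\
\gamma_1&4&6&6&6&7&7\\
\gamma_2&4&6&4&7&6&7\\
w&6&6&6&7&7&9
\end{array}
\]
We multiply the columns by $\mu^{-c_j}$ and the rows by $\mu^{-r_j}$, where
\begin{equation}\label{weights}
(c_j)=(0,2,0,2,1,3),\qquad(r_j)=(4,6,4,6,5,6).
\end{equation}
The result is a finite sum $\mathcal M=\sum_{j\ge0}\mu^{-j}M_j(x,\mu^{-1}\partial)$, where the $M_j(x,\eta)$ are polynomials in $\eta$.

The column $w$ of $M_0$ vanishes except for its diagonal block, which is invertible and independent of $\eta$. The complementary $5\times5$ block depends on $\eta$ only through $s=\eta(\ell)$. By the two lemmas it is
\[
N(s)=\begin{pmatrix}
-12is&-\rho^2&0&0&0\\
-\rho^2&0&\frac\alpha2b&0&0\\
0&\frac\alpha2b&2is&\frac\alpha2\Psi_0&0\\
0&0&\frac\alpha2\Psi_0&0&\frac\alpha2\rho s\\
0&0&0&-\frac\alpha2\rho s&\frac\alpha2\rho\varpi
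\end{pmatrix}.
\]
For $s\ne0$ we can eliminate the upper and lower $2\times2$ blocks. This leaves the Schur complement
\[
\Theta(s)=\frac{2iD}{\rho^4}\,s-\frac{\alpha\Psi_0^2\varpi}{2\rho s^2}
\]
acting on $\chi$, and we obtain
\begin{equation}\label{cubic}
\det N(s)=-\tfrac i2\alpha^2\rho^2D\,(s^3-\kappa),\qquad\kappa=-\frac{i\alpha\rho^3\Psi_0^2\varpi}{4D}.
\end{equation}
By \eqref{twist}, $\kappa$ is imaginary and non-zero. So there are smooth simple roots $s_+$ and $s_-=-\overline{s_+}$ with $\re s_\pm=\pm\frac{\sqrt3}2|\kappa|^{1/3}$. We define $\sigma_\pm$ by
\[
\ell(\sigma_\pm)=s_\pm,\qquad\sigma_\pm|_\Sigma=0 .
\]
Then $\sigma_-=-\overline{\sigma_+}$, and $\re\sigma_+/t$ is bounded below by a positive constant near $p$.

\subsection{The formal solutions}
The following proposition contains Theorem \ref{modes}.

\begin{Proposition}\label{wkb}
Let $\beta$ be a smooth real function on $\Sigma$, supported near $p$, with $\beta(p)=1$. There are formal series
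\[
U_\pm=e^{i\lambda f+\mu\sigma_\pm}\sum_{j\ge0}\mu^{-j}a_j^\pm,
\]
supported on the integral curves of $\ell$ through $\operatorname{supp}\beta$, with the following properties.
\begin{enumerate}
\item The $\chi$-component of $a_0^\pm$ equals $\beta$ on $\Sigma$.
\item The coefficients of $LU_\pm$ are flat if $\E(u)$ is flat, and they vanish if $\E(u)=0$.
\item $\omega(U_+,\overline{U_-})=c\mu^3+O(\mu^2)$ with $c\ne0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\sigma=\sigma_\pm$. We have
\begin{equation}\label{conj}
e^{-\mu\sigma}\mathcal Me^{\mu\sigma}=M_0(d\sigma)+\mu^{-1}\big(\partial_\eta M_0(d\sigma)\cdot\partial+M'\big)+O(\mu^{-2}),
\end{equation}
where $M'$ is a matrix function. Since $s_\pm$ is a simple root, $M_0(d\sigma)$ has rank six. Let $R_\pm$ be its null vector with $\chi$-component $1$, and let $l$ be a left null vector. Then $l\,(\partial_\eta M_0)R_\pm$ is a non-zero multiple of $\partial_\eta\det M_0$. By \eqref{cubic} it is therefore a non-zero multiple of $\ell$.

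We can now solve $\mathcal M(e^{\mu\sigma}\sum\mu^{-j}\tilde a_j)=0$ recursively. Each $\tilde a_j$ is determined algebraically by its predecessors, up to a multiple of $R_\pm$. The solvability condition at the next order is a linear ordinary differential equation along $\ell$ for this multiple. We start with $\tilde a_0=\beta R_\pm$ on $\Sigma$ and take zero initial values at the later steps. Undoing the scaling of the columns gives $U_\pm$, with the stated support and with property (1).

By construction, the coefficients of $LU_\pm$ have zero scalar component, and their tensor components are orthogonal to $\Pi$. Suppose that $\E(u)$ is flat but that some coefficient is not, and let $e$ be the one with the highest power of $\mu$. The linearisation of the first identity in \eqref{noether} shows that the divergence of the tensor component of $LU_\pm$ has flat coefficients. Hence $e\ell$ is flat. Since $\Pi$ and $\ell\odot TM$ span all symmetric tensors, $e$ is flat, which is a contradiction. The same argument applies when $\E(u)=0$. This proves (2).

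For (3) we use the commutator in \eqref{green}. The exponential factors of $U_+$ and $\overline{U_-}$ cancel. By \eqref{conj}, the commutator of $1_{t\ge0}$ with the conjugated operator is $\mu^{-1}\partial_\eta M_0(dt)\,\delta(t)+O(\mu^{-2})$. In \eqref{weights} we have $r_j-c_j=4$ for the first five components and $r_j-c_j=3$ for $w$. So only the block $N$ contributes to the leading term.

Since $N(s)^*=N(-\bar s)$, the first five components of $R_-^*$ form a left null vector of $N(s_+)$. Restricted to these components,
\[
R_-^*\,N'(s_+)\,R_+=\Theta'(s_+)=6iD\rho^{-4}.
\]
Thus
\[
\omega(U_+,\overline{U_-})=6i\mu^3\int_\Sigma\beta^2\,\ell(t)\,D\rho^{-4}+O(\mu^2),
\]
where the integral is taken with respect to a positive density. The integrand has constant sign.
\end{proof}

From now on $U_\pm$ denote functions obtained by asymptotic summation of these series, multiplied by a cut-off in $t$ that equals $1$ near $t=0$. Their support can be taken in any given neighbourhood of $p$. The product of a flat function with $e^{-c\mu|t|}$ is $O(\mu^{-\infty})$. Hence, if $\E(u)$ is flat, we have in every $C^j$ norm
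\begin{equation}\label{resid}
LU_-=O(\mu^{-\infty})\ \text{ on }\{t\ge0\},\qquad LU_+=O(\mu^{-\infty})\ \text{ on }\{t\le0\}.
\end{equation}

\section{Proof of Theorem \ref{main}: non-linear aspects}\label{sec5}

It suffices to consider developments in $t\ge0$. We fix $m\geq6$, data $\dd\in\D$, a Gaussian pair $u$ as in Proposition \ref{formal}, and a set $\Omega=B'\times[0,T]$, where $B'\subset B$ is a ball around $p$. We choose $U_-$ to vanish near the lateral and upper boundary of $\Omega$. Constants implied by $\lesssim$ do not depend on $\mu$.

\subsection{The perturbed data}

\begin{Lemma}\label{test}
Let $\eps=\lambda^{-n}$ with $n\ge m+14$. For large $\mu$ there are data $\dd_\mu\in\D$ with
\begin{equation}\label{close}
\|\dd_\mu-\dd\|_{C^j}\lesssim\eps\lambda^{j+4}\qquad(0\le j\le m)
\end{equation}
and with the following property. If $u+\Upsilon$ are Gaussian $C^3$ solutions on $\Omega$ with data $\dd_\mu$, and $\Upsilon$ is bounded independently of $\mu$, then
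\begin{equation}\label{lower}
\Big|\int_\Omega Q(\Upsilon)\cdot\overline{U_-}\,\Big|\gtrsim\eps\mu^3 .
\end{equation}
\end{Lemma}

\begin{proof}
We first bring $U_+$ into Gaussian gauge. Let $(h,\chi)$ be $U_+$ multiplied by a cut-off function of $\mu t$ that equals $1$ near $t=0$. Then $\|(h,\chi)\|_{C^j}\lesssim\lambda^j$. The conditions
\[
(h+\Lie_Xg)(\partial_t,\cdot)=0,\qquad X|_\Sigma=0
\]
are ordinary differential equations in $t$, first for the normal and then for the tangential part of $X$. Their solution satisfies $\|X\|_{C^j}\lesssim\lambda^{j+1}$. Thus $\tilde U=(h,\chi)+\Lie_Xu$ is in Gaussian gauge, and $\|\tilde U\|_{C^j}\lesssim\lambda^{j+2}$.

By \eqref{noether}, $L(\Lie_Xu)$ is flat, with bounds that are polynomial in $\mu$. Together with \eqref{green} and \eqref{resid}, this gives $\omega(\Lie_Xu,\overline{U_-})=O(\mu^{-\infty})$. It also shows that $L\tilde U=O(\mu^{-\infty})$ on $\Sigma$, with all derivatives. By Proposition \ref{wkb}(3), either the real or the imaginary part $U$ of $\tilde U$ satisfies
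\[
|\omega(U,\overline{U_-})|\gtrsim\mu^3 .
\]

Let $\dd'$ be the data of $u+\eps U$. Then $\|\dd'-\dd\|_{C^j}\lesssim\eps\lambda^{j+4}$ for all $j$, so $\dd'\to\dd$ in $C^{m+4}$. By \eqref{moser},
\[
\|\Phi(\dd')\|_{C^{m+1}}\lesssim\eps^2\lambda^{m+11}+O(\mu^{-\infty})\lesssim\eps\lambda^{-3}.
\]
Lemma \ref{solve} now gives admissible data $\dd_\mu$ with $\|\dd_\mu-\dd'\|_{C^m}\lesssim\eps\lambda^{-3}$. They satisfy \eqref{close} and lie in $\D$ for large $\mu$.

Along $\Sigma$, the $2$-jets of $\Upsilon$ and $\eps U$ differ by $O(\eps\lambda^{-3})$. The form $\omega$ contains at most two derivatives, so
\[
\omega(\Upsilon,\overline{U_-})=\eps\,\omega(U,\overline{U_-})+O(\eps\lambda^{-1}).
\]
On the other hand, $L\Upsilon=-\E(u)-Q(\Upsilon)$, and $\E(u)$ is flat. Hence \eqref{green} and \eqref{resid} give
\[
\omega(\Upsilon,\overline{U_-})=\int_\Omega Q(\Upsilon)\cdot\overline{U_-}+O(\mu^{-\infty}).
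\]
Comparing the two expressions proves \eqref{lower}.
\end{proof}

Part (2) of Theorem \ref{main} follows at once. We may assume $m\geq6$, and we take $u=u_0$ and $n=2m+14$. The estimate in question would give $\|\Upsilon\|_{C^3}\lesssim\eps\lambda^{m+4}$. The left side of \eqref{lower} would then be $O(\eps^2\lambda^{2m+8})=O(\eps\lambda^{-6})$, which is impossible.

\subsection{Unboundedness of the developments}
For part (1) we must reach a contradiction without assuming that $\Upsilon$ is small. The wave $U_-$ only sees times $t\lesssim\mu^{-1}$, and on this scale the closed system \eqref{CK} forces $\Upsilon$ to be small.

\begin{Proposition}\label{unbounded}
Let $l\le m$ and $4l\ge3m+51$, and let $\dd_\mu$ be the data of Lemma \ref{test} for $n=m+14$. Then there is no sequence $\mu\to\infty$ for which the $\dd_\mu$ have Gaussian developments on $\Omega$ that are bounded in $C^l$ and have uniformly positive $q$.
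\end{Proposition}

\begin{proof}
Suppose that $u+\Upsilon$ are such developments. Let $|\Upsilon(t)|_j$ be the supremum over $B'\times\{t\}$ of all derivatives of $\Upsilon$ of order at most $j$. Both $u$ and $u+\Upsilon$ satisfy \eqref{CK} and its derivatives at $t=0$. So \eqref{close} gives $|\Upsilon(0)|_j\lesssim\eps\lambda^{j+4}$ for $j<l$. Taylor's formula and the bound in $C^l$ yield
\[
|\Upsilon(t)|_3\lesssim\eps\sum_{i=0}^{l-4}\lambda^{i+7}t^i+t^{l-3}.
\]
By \eqref{moser}, the $C^{l-3}$ norm of $Q(\Upsilon)$ on the slice at time $t$ satisfies the same bound.

Since $\sigma_-$ vanishes on $\Sigma$, each tangential derivative of $e^{i\lambda f}\overline{U_-}$ is $O(e^{-c\mu t})$ for some $c>0$. Since $df$ is null, its tangential part has no zeros. We can therefore integrate by parts $l-3$ times on each slice, gaining a factor $\lambda^{-1}$ each time. Using $\int_0^\infty t^ie^{-c\mu t}dt\lesssim\mu^{-i-1}$, we obtain
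\[
\Big|\int_\Omega Q(\Upsilon)\cdot\overline{U_-}\,\Big|
\lesssim\lambda^{3-l}\big(\eps\lambda^{l+3}\mu^{3-l}+\mu^{2-l}\big)
=\eps\mu^{21-l}+\mu^{11-4l}.
\]
The hypotheses imply $l\ge51$ and $11-4l\le-3m-40$. Since $\eps\mu^3=\mu^{-3m-39}$, both terms are $o(\eps\mu^3)$. This contradicts \eqref{lower}.
\end{proof}

\subsection{Generic non-existence}
Let $k\le m\le\frac43k-21$ and put $l=k-3$. Then $l\le m$ and $4l\ge3m+51$. Let $B_{1/j}$ be the coordinate ball of radius $1/j$ around $p$. For large integers $j$, let $\mathcal A_j\subset\D^m$ be the set of data that have a Gaussian development on $B_{1/j}\times[0,1/j]$ with $q\ge1/j$ and with $C^{l,1}$ norm at most $j$.

The normal exponential map of a $C^k$ metric is of class $C^{k-1}$. Hence a $C^k$ development is of class $C^{k-2}$ in Gaussian coordinates, and its data lie in some $\mathcal A_j$. Each $\mathcal A_j$ is closed by the Arzel\`a--Ascoli Theorem.

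If $\mathcal A_j$ had an interior point, it would contain a neighbourhood in $\D^m$ of some $\dd\in\D$. By \eqref{close} it would contain the corresponding $\dd_\mu$ for all large $\mu$. This contradicts Proposition \ref{unbounded}. So all $\mathcal A_j$ are nowhere dense in the complete metric space $\D^m$, and the proof of Theorem \ref{main} is complete. \hfill$\Box$

\section{Arbitrary foliations and twisting solutions}\label{sec6}

\subsection{Sources and the proof of Theorem \ref{source}}
In Section \ref{sec4} we did not assume that $\Sigma$ is non-characteristic. We apply its results to $\Sigma=\{t=0\}$, take $U_+$ supported in $\Omega$, and set
\[
u_\mu=u+\eps\re\big(i^{-k}U_+\big),\qquad\eps=\lambda^{1/2-k}.
\]
On $\{t\le0\}$ we have $\|u_\mu-u\|_{C^j}\lesssim\eps\lambda^j$, so $u_\mu\to u$ in $C^{k-1}$. By \eqref{resid} and \eqref{moser},
\[
\|\E(u_\mu)\|_{C^m}\lesssim\eps^2\lambda^{m+6}+O(\mu^{-\infty})\lesssim\lambda^{-1}.
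\]
The variation of the metric enters $\nabla^k\theta_\mu$ with at most $k-1$ derivatives. Since $f(p)=0$, $\sigma_+(p)=0$ and $\beta(p)=1$, it follows that
\[
\nabla^k\theta_\mu(n,\dots,n)(p)=\lambda^{1/2}\big((\ell\cdot n)^k+o(1)\big).
\]
As $\ell$ is null and $n$ is timelike, $\ell\cdot n$ stays away from zero. \hfill$\Box$

\subsection{The twisting condition and the proof of Theorem \ref{examples}}
For $\ell=o\bar o$ let
\[
\mathsf P=\Psi_{ABCD}\,o^Ao^Bo^Co^D,\qquad\mathsf Q=(\nabla_\ell\Psi_{ABCD})\,o^Ao^Bo^Co^D .
\]
Then $\tau(\ell)$ is a non-zero constant multiple of $\operatorname{Im}(\overline{\mathsf P}\mathsf Q)$. The polynomials $\mathsf P(o)$ and $\overline{\mathsf P}(\bar o)$ are coprime. Hence $\overline{\mathsf P}\mathsf Q=\mathsf P\overline{\mathsf Q}$ holds if and only if $\mathsf Q=X(\ell)\mathsf P$ for a real linear form $X$. The polynomial $\mathsf Q$ has bidegree $(5,1)$ and so has $24$ real coefficients, while $X$ has $4$. This proves (1).

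For (2), let $\varsigma=\pm a(1-a)/r^2$. The curvature operator of $g$ is diagonal in the coordinate frame. The sectional curvatures of the planes $(r,x)$, $(r,y)$ and $(x,y)$ are $\varsigma$, $\varsigma$ and $-\varsigma$, and the others vanish. It follows that $\Ric=d\theta\otimes d\theta$, and we also have $\Box\theta=0$.

The reflections in $x$, $y$ and $z$ preserve $(g,\theta)$ and reverse the orientation. So $P$, $C$ and $\Psi(v)$ are odd under all three of them. They are also invariant under translations in $x$, $y$ and $z$, and a non-zero invariant tensor of rank at most two cannot be odd under all three reflections. Hence they vanish. This shows that \eqref{field} holds and that $D=\Delta^2$.

Modulo Kulkarni--Nomizu products with $g$, the curvature tensor equals the diagonal tensor whose only non-zero sectional curvature is $-2\varsigma$, in the plane $(r,z)$. On $\ell^\perp/\ell$, the tensor $W(\cdot,\ell,\cdot,\ell)$ is therefore a non-zero multiple of the trace-free part of $X\otimes X$, where
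\[
X=\ell(r)\,\nabla z-\ell(z)\,\nabla r .
\]
Along a null geodesic we thus have $\tau(\ell)\ne0$ whenever $\ell$, $X$ and $\nabla_\ell X$ are linearly independent. Since $\nabla z$ is parallel, the projections of these three vectors onto the $(x,y)$-plane are
\[
\ell^x\partial_x+\ell^y\partial_y,\qquad0,\qquad\mp\frac{\ell^z}{r}\big(a\,\ell^x\partial_x+(1-a)\,\ell^y\partial_y\big).
\]
Choose $\ell$ with $\ell^x\ell^y\ell^z\ne0$. Then $X\ne0$, and the first and third projections are independent because $a\ne\frac12$. Hence $\tau(\ell)\ne0$. As $|v|^2\ne0$, the solution is twisting. \hfill$\Box$

\medskip

Our arguments leave the following refinements open.

\begin{quest}
\begin{enumerate}
\item Does Theorem \ref{main} hold when $\Sigma$ is a level set of $\theta$? In this case we have proved ill-posedness only with sources, in Theorem \ref{source}.
\item Does existence also fail for data of class $C^\infty$?
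\item When $v$ is spacelike, is the problem well posed in Gevrey classes of index less than $3$, as the rate $\lambda^{1/3}$ suggests?
\end{enumerate}
\end{quest}

\end{document}
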